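\documentclass[12pt,oneside]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of rational linear precision\\ for multinomial staged trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}%
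\footnotetext{\emph{MSC2020 Subject Classification:} Primary: 52B20; Secondary: 14M25, 62R01, 65D17.}}

\begin{abstract}
Davies, Duarte, Portakal and Sorea proved that the polytope of a toric binary
multinomial staged tree has rational linear precision. We give a short,
self-contained proof based on one identity, which rescales arbitrary positive
edge labels to probabilities. The identity holds exactly when the tree is toric,
and exactly when it is balanced. Its logarithmic derivative is the equation of
linear precision. The argument needs neither maximum likelihood estimation nor
the saturation of ideals, and it applies to non-binary trees without change.
We also verify that the paths of the tree account for all lattice points of the
polytope.
\end{abstract}

\section{Introduction}

In Geometric Modelling, a patch is described by control points and by blending
functions that average them. The blending functions have \emph{linear precision}
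if they reproduce affine functions. For the toric patches of Krasauskas
\cite{Kra}, which are indexed by weighted lattice polytopes, one asks whether
this can be achieved after a rational change of parameters. The weighted polygons
with this property, called \emph{rational linear precision}, are classified in
\cite{BRS}. In higher dimensions the classification is open; see
\cite{CC,DHW,DLLPRW} for criteria and constructions.

Davies, Duarte, Portakal and Sorea \cite{DDPS} found examples in every dimension.
Their main theorem \cite[Theorem 4.1]{DDPS} says that the polytope of a toric
binary multinomial staged tree has rational linear precision. The proof has three
ingredients. The first is that a binary tree is toric if and only if it is
\emph{balanced}, a condition that can be read from the tree. This is shown by
saturating an ideal of model invariants, with the help of an appendix of binomial
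identities. The second is a formula for the maximum likelihood estimator (MLE).
The third is the theorem of Garcia-Puente and Sottile \cite{GS} that translates
rational MLE into rational linear precision. For ordinary staged trees, the first
ingredient is due to Duarte and G\"orgen \cite{DG}. Balanced staged trees are
studied further by G\"orgen, Maraj and Nicklasson \cite{GMN}, and by Coons,
Langer and Ruddy \cite{CLR}, who obtain their MLE in the stratified case from
toric fiber products.

In this article all three ingredients are replaced by the identity
\[
  s^a=F(s)\,\vartheta(s)^a .
\]
Here $s^a$ is the monomial of any root-to-leaf path, $F$ is the generating
polynomial of the paths, and $\vartheta$ retracts the positive orthant onto the
parameter space of the model. The identity is a telescoping product, and
differentiating its logarithm once gives linear precision. The result is
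Theorem~\ref{thm:main}, which contains \cite[Theorem 4.1]{DDPS}. The size of the
stages plays no role, so we also obtain the equivalence of toric and balanced for
non-binary trees, which was conjectured in \cite[Section 4.4]{DDPS}.

Several ideas are borrowed. The rescaling behind $\vartheta$ is known as weight
pushing for automata \cite{Moh} and as renormalisation for weighted grammars; see
\cite{SJ} and the references there. Our observation is that for a balanced tree
it respects the stages. The logarithmic gradient of $F$ is the map used to study
linear precision in \cite{BRS,CC}. Our blending functions are the MLE of
\cite[Theorem 4.7]{DDPS} written in the coordinates of the polytope, and the
quadrics in the first step of Proposition~\ref{prop:key} come from
\cite{DG,DDPS}. None of these results is assumed in the proofs.

The paper is organised as follows. Section~\ref{sec:prelim} collects the
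definitions. In Section~\ref{sec:main} we prove the identity and deduce linear
precision. In Section~\ref{sec:polytopes} we determine the lattice points of the
polytope, a matter left implicit in \cite{DDPS}, and give two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Fix symbols $s=(s_i)_{i\in I}$ and a partition $I=I_1\sqcup\dots\sqcup I_m$ of a
finite set into nonempty parts, the \emph{stages}. We write $s^a=\prod_i
s_i^{a_i}$, and $e_i$ for the $i$-th unit vector. For $x\in\C^I$ put
$|x|_\ell=\sum_{i\in I_\ell}x_i$. For $K\in\N^{I_\ell}$, let $|K|$ be the sum of
its entries and $\binom{|K|}{K}$ its multinomial coefficient. The
\emph{parameter space} is
\[
  \Theta=\{\theta\in\R_{>0}^I : |\theta|_\ell=1 \text{ for all } \ell\}.
\]
Statement numbers in \cite{DDPS} refer to the arXiv version.

\subsection{Rational linear precision}

Let $\A\subset\Z^I$ be finite, with positive weights $w=(w_a)_{a\in\A}$. Let
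$P=\conv(\A)$, and let $L\subseteq\C^I$ be the affine span of $\A$. The scaled
projective toric variety $X_{\A,w}$ is the closure of the set of points
$[w_as^a]_{a\in\A}$ with $s\in(\C^*)^I$. It is irreducible of dimension $\dim P$
\cite[Section 2.1]{CLS}. This is the only fact from toric geometry that we use.

\begin{definition}\label{def:rlp}
The pair $(\A,w)$ has \emph{rational linear precision} if there are rational
functions $\hat\beta_a$ on $L$, one for each $a\in\A$, such that:
\begin{itemize}
\item[(a)] $\sum_a\hat\beta_a=1$;
\item[(b)] $\hat\beta=(\hat\beta_a)_{a\in\A}$ is a rational parametrisation of $X_{\A,w}$;
\item[(c)] every $\hat\beta_a$ is defined and nonnegative on $P$;
\item[(d)] $\sum_a\hat\beta_a(x)\,a=x$ for all $x\in P$.
\end{itemize}
If moreover $\A=P\cap\Z^I$, we say that $(P,w)$ has rational linear precision.
\end{definition}

This becomes \cite[Definition 2.2]{DDPS} after identifying $L\cap\Z^I$ with
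$\Z^{\dim P}$. At a boundary point where a denominator vanishes, the value in (c)
is the limit from within $P$. Example~\ref{ex:pyramid} shows that this reading is
necessary, already for the polytopes of \cite{DDPS}.

\subsection{Multinomial staged trees}

The following notions are from \cite[Sections 4 and 5]{DDPS}.

\begin{definition}
A \emph{multinomial staged tree} $\T$ is a finite rooted tree in which every
non-leaf vertex $v$ has a stage $I_\ell$ and a degree $n_v\geq1$. The children
$v(K)$ of $v$ are indexed by the vectors $K\in\N^{I_\ell}$ with $|K|=n_v$, and
the edge $v\to v(K)$ has the label $\binom{n_v}{K}s^K$. The tree is \emph{binary}
if every stage has two elements.
\end{definition}

We discard any stage that is not used by a vertex. Unlike
\cite[Remark 4.1]{DDPS}, we allow a stage to occur at several levels of the tree.

Let $t(v)$ be the sum, over all paths from $v$ to a leaf, of the product of the
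edge labels. This is the \emph{interpolating polynomial} of $v$. It equals $1$ at
a leaf, and otherwise
\begin{equation}\label{eq:rec}
  t(v)=\sum_{|K|=n_v}\binom{n_v}{K}s^K\,t(v(K)).
\end{equation}
Each $t(v)$ is positive on $\R_{>0}^I$. By the multinomial theorem and induction
from the leaves, $t(v)=1$ on $\Theta$.

For a root-to-leaf path $j$, let $p_j(s)=c_js^{a_j}$ be the product of its
labels, and let $p=(p_j)_j$. The \emph{model} of $\T$ is $\M=p(\Theta)$. The
interpolating polynomial of the root is
\[
  F(s)=\sum_j p_j(s)=\sum_{a\in\A}w_as^a,\qquad w_a>0,
\]
where $\A$ is the set of the exponent vectors $a_j$. The \emph{polytope of $\T$}
is $P=\conv(\A)$, with weights $w$. When each stage occurs at only one level, the
$a_j$ are distinct and $w_{a_j}=c_j$.

\begin{definition}\label{def:toric}
Let $\T$ be a multinomial staged tree.
\begin{itemize}
\item[(1)] $\T$ is \emph{toric} if every homogeneous polynomial $G$ that vanishes
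on $\M$ satisfies $G(p(s))=0$ identically in $s$.
\item[(2)] $\T$ is \emph{balanced} if, for all vertices $v,u$ in the same stage,
possibly equal, and all children $v(K),v(K'),u(Q),u(Q')$ with $K+Q'=K'+Q$,
\[
  t(v(K))\,t(u(Q'))=t(v(K'))\,t(u(Q)).
\]
\end{itemize}
\end{definition}

Part (1) is the equality of the homogeneous model ideal and the toric ideal in
\cite[Definition 4.3 and Remark 4.4]{DDPS}. The cases $v=u$ and $v\neq u$ of part
(2) are the two conditions of \cite[Definition 4.6]{DDPS}.

\section{Toric multinomial staged trees}\label{sec:main}

\begin{theorem}\label{thm:main}
A multinomial staged tree, binary or not, is toric if and only if it is balanced.
In that case its weighted polytope $(P,w)$ has rational linear precision, with
blending functions
\begin{equation}\label{eq:beta}
  \hat\beta_a(x)=w_a\prod_{\ell=1}^m\,\prod_{i\in I_\ell}
  \left(\frac{x_i}{|x|_\ell}\right)^{a_i},\qquad a\in\A=P\cap\Z^I .
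\end{equation}
\end{theorem}

The equivalence is part of Proposition~\ref{prop:key}, and conditions (a)--(d)
are Proposition~\ref{prop:rlp}. The equality $\A=P\cap\Z^I$, which is not needed
for either of these, is Proposition~\ref{prop:lattice}.

\subsection{The rescaling identity}

\begin{proposition}\label{prop:key}
For a multinomial staged tree $\T$, the following are equivalent:
\begin{itemize}
\item[(1)] $\T$ is toric.
\item[(2)] $\T$ is balanced.
\item[(3)] There is a smooth map $\vartheta:\R_{>0}^I\to\Theta$ that fixes every
point of $\Theta$ and satisfies
\begin{equation}\label{eq:key}
  s^a=F(s)\,\vartheta(s)^a\qquad\text{for all } a\in\A .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. For a vertex $v$, let $\pi_v$ be the product of the labels
from the root to $v$. Let $y_v$ be the linear form that adds the coordinates of
the paths through $v$, so that $y_v(p(s))=\pi_v\,t(v)$. Take children as in
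Definition~\ref{def:toric}(2). Since $K+Q'=K'+Q$, we have
$\pi_{v(K)}\pi_{u(Q')}=\gamma\,\pi_{v(K')}\pi_{u(Q)}$ for a constant $\gamma$.
The quadric $G=y_{v(K)}y_{u(Q')}-\gamma\,y_{v(K')}y_{u(Q)}$ then satisfies
\[
  G(p(s))=\pi_{v(K)}\pi_{u(Q')}\,\bigl(t(v(K))\,t(u(Q'))-t(v(K'))\,t(u(Q))\bigr).
\]
The last factor vanishes on $\Theta$, so $G$ vanishes on $\M$. By (1), that
factor is the zero polynomial.

$(2)\Rightarrow(3)$. For each stage $I_\ell$, choose a vertex $u_\ell$ in that
stage and a vector $R\in\N^{I_\ell}$ with $|R|=n_{u_\ell}-1$. For $i\in I_\ell$
define
\begin{equation}\label{eq:theta}
  \rho_i=t\bigl(u_\ell(R+e_i)\bigr),\qquad
  \sigma_\ell=\sum_{k\in I_\ell}\rho_ks_k,\qquad
  \vartheta_i=\frac{\rho_is_i}{\sigma_\ell}.
\end{equation}
Then $\vartheta$ maps $\R_{>0}^I$ to $\Theta$. It fixes $\Theta$ pointwise,
because $\rho_i=1$ there.

Let $v$ be a vertex in the stage $I_\ell$. If $K'=K-e_i+e_k$, the balance
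condition for $v$ and $u_\ell$ reads $t(v(K))\,\rho_k=t(v(K'))\,\rho_i$. Such
steps connect all children of $v$, so the quotient $g_v=t(v(K))/\rho^K$ does not
depend on $K$. By \eqref{eq:rec} and the multinomial theorem,
\begin{equation}\label{eq:local}
  t(v(K))=g_v\,\rho^K,\qquad t(v)=g_v\,\sigma_\ell^{\,n_v},
  \qquad\text{and so}\qquad s^K\,\frac{t(v(K))}{t(v)}=\vartheta^K .
\end{equation}
Multiply the last equation over the edges of a root-to-leaf path with exponent
vector $a$. The product telescopes to $s^a/F=\vartheta^a$.

$(3)\Rightarrow(1)$. For positive $s$, the point $p(s)=F(s)\,p(\vartheta(s))$ is
a multiple of a point of $\M$. If $G$ is homogeneous and vanishes on $\M$, then
$G(p(s))$ vanishes on the positive orthant, and hence identically.
\end{proof}

\subsection{Linear precision}

\begin{proposition}\label{prop:rlp}
If $\T$ is toric, then the functions \eqref{eq:beta} satisfy conditions (a)--(d)
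of Definition~\ref{def:rlp} for the pair $(\A,w)$.
\end{proposition}

\begin{proof}
Let $x$ lie in the relative interior $P^\circ$ of $P$. All coordinates of $x$ are
positive, because every symbol occurs on some path. Define $\theta\in\Theta$ by
$\theta_k=x_k/|x|_\ell$ for $k\in I_\ell$. Then $\hat\beta_a(x)=w_a\theta^a$, so
$\sum_a\hat\beta_a(x)=F(\theta)=1$. As $P^\circ$ is Zariski dense in $L$, this
proves (a).

Write $x$ as a convex combination of the points $a\in\A$, and form the same
combination of the logarithms of the equations \eqref{eq:key}. This gives
\[
  \log F(s)=\sum_{k\in I}x_k\log s_k-\sum_{k\in I}x_k\log\vartheta_k(s).
\]
Apply $s_i\,\partial/\partial s_i$ and set $s=\theta$. Since $F(\theta)=1$, and
$x_k/\vartheta_k(\theta)=x_k/\theta_k=|x|_\ell$ for $k\in I_\ell$, we obtain
\[
  \sum_{a\in\A}\hat\beta_a(x)\,a_i
  =x_i-\theta_i\sum_{\ell=1}^m|x|_\ell\,
   \frac{\partial}{\partial s_i}\Bigl(\sum_{k\in I_\ell}\vartheta_k\Bigr)(\theta)
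  =x_i ,
\]
because each inner sum is the constant $1$. This is (d) on $P^\circ$.

The formula $\hat\beta_a(x)=w_a\theta^a$ shows that $\hat\beta$ maps $L$ into
$X_{\A,w}$. By (a) and (d), it has the rational left inverse
$[y_a]\mapsto\sum_ay_aa/\sum_ay_a$. Its image thus has dimension $\dim P$, and is
dense in $X_{\A,w}$. This proves (b).

Finally, let $z\in P$ and $a\in\A$. The formula \eqref{eq:beta} is regular and
nonnegative at $z$, unless $|z|_\ell=0<|a|_\ell$ for some $\ell$. In that case,
adding the coordinates of (d) over $I_\ell$ gives $0\leq\hat\beta_a(x)\leq|x|_\ell$
on $P^\circ$, so $\hat\beta_a(x)\to0$ as $x\to z$. Hence $\hat\beta_a$ extends to
a continuous nonnegative function on $P$. This proves (c), and (d) extends to $P$
by continuity.
\end{proof}

\section{Polytopes of toric multinomial staged trees}\label{sec:polytopes}

\subsection{Lattice points}

Rational linear precision of $(P,w)$ calls for one blending function for every
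lattice point of $P$. The next proposition shows that none is missing, and
completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lattice}
If $\T$ is balanced, then $\A=P\cap\Z^I$.
\end{proposition}

\begin{proof}
The height of a vertex is the length of a longest path from it to a leaf. In
\eqref{eq:theta}, choose $u_\ell$ of least height in its stage, and number the
stages so that the heights of $u_1,\dots,u_m$ weakly decrease. Every non-leaf
vertex strictly below $u_\ell$ then belongs to a later stage. So the polynomials
$\rho_i$ with $i\in I_\ell$ involve only symbols of later stages. Fix $\ell$.

\medskip\noindent\underline{Claim 1:} If $x,x'\in P$ agree on the stages before
$I_\ell$, then $|x|_\ell=|x'|_\ell$.

Let $\deg$ denote the total degree in the symbols of $I_\ell$, extended to
quotients by subtraction. By \eqref{eq:theta}, the number
$\delta_i=\deg(s_i/\vartheta_i)$ is $1$ for $i\in I_\ell$, and $0$ for $i$ in a
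later stage. By \eqref{eq:key}, the linear form $\sum_i\delta_ix_i$ takes the
constant value $\deg F$ on $\A$, and hence on $P$. The claim follows.

\medskip\noindent\underline{Claim 2:} If $a\in\A$ and $K\in\N^{I_\ell}$ satisfy
$|K|=|a|_\ell$, then some $a'\in\A$ agrees with $a$ on the stages before $I_\ell$
and equals $K$ on $I_\ell$.

Give the symbols of the later stages their values at some point of $\Theta$. Then
$\rho_i=1$ for $i\in I_\ell$. By \eqref{eq:local}, if $v$ is in the stage $I_\ell$
and $v'$ is any child of $v$, we now have $t(v)=|s|_\ell^{\,n_v}\,t(v')$. At the
other vertices, the labels in \eqref{eq:rec} contain no symbol of $I_\ell$. By
induction from the leaves, $F$ becomes a polynomial in $|s|_\ell$ and the symbols
of the earlier stages. Its support is therefore closed under changing the
exponents on $I_\ell$ while keeping their sum. No terms cancel in the
substitution, so this support is the projection of $\A$ to the first $\ell$
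stages. The claim follows.

\medskip
Now let $x\in P\cap\Z^I$; its coordinates are nonnegative. If $a\in\A$ agrees
with $x$ on the first $\ell-1$ stages, the two claims give $a'\in\A$ that agrees
with $x$ on the first $\ell$ stages. Starting from any $a\in\A$, we reach $x$
after $m$ steps.
\end{proof}

\begin{remark}
For ordinary staged trees, a degree count similar to that in Claim~1 appears in
\cite[Section 3]{GMN}, and a related row span condition appears in \cite{CLR}.
\end{remark}

\subsection{Examples}

\begin{example}
Let the root have degree $2$ on $\{s_0,s_1\}$. Let the child with label
$\binom2js_0^js_1^{2-j}$ have degree $3-j$ on $\{s_2,s_3\}$, and let its children
be leaves. With $\sigma=s_2+s_3$, we have $F=\sigma(s_0+s_1\sigma)^2$ and
\[
  \vartheta(s)=\Bigl(\frac{s_0}{s_0+s_1\sigma},\ \frac{s_1\sigma}{s_0+s_1\sigma},\
  \frac{s_2}{\sigma},\ \frac{s_3}{\sigma}\Bigr).
\]
The polytope is the trapezoid $\{x\geq0: x_0+x_1=2,\ x_2+x_3=3-x_0\}$. For
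$a=(j,\,2-j,\,i,\,3-j-i)$, formula \eqref{eq:beta} gives
\[
  \hat\beta_a(x)=\binom2j\binom{3-j}{i}
  \frac{x_0^{\,j}\,x_1^{2-j}\,x_2^{\,i}\,x_3^{3-j-i}}{4\,(3-x_0)^{3-j}} .
\]
These are the blending functions of \cite[Example 2.1]{DDPS}.
\end{example}

\begin{example}\label{ex:pyramid}
Consider the balanced binary tree with $F=s_0(s_2+s_3)(s_4+s_5)+s_1$ and stages
$\{s_0,s_1\}$, $\{s_2,s_3\}$, $\{s_4,s_5\}$. Its polytope is the square pyramid
\[
  \{x\geq0 : x_0+x_1=1,\ x_2+x_3=x_4+x_5=x_0\},
\]
which occurs in \cite[Table 1]{DDPS}. By conditions (b) and (d), the blending
functions of the four base vertices form a $2\times2$ matrix of rank one, with
row sums $x_2,x_3$ and column sums $x_4,x_5$. They must therefore be $x_ix_k/x_0$
for $i\in\{2,3\}$ and $k\in\{4,5\}$. These functions are continuous on the
pyramid but are not regular at its apex. Thus boundary values in condition (c)
have to be understood as limits.
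\end{example}

\end{document}
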